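\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqy}{\begin{eqnarray}}
\newcommand{\eeqy}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tJ}{\tilde{J}}

\begin{document}

\title{An exact Pauli-Lubanski sum rule for quarks and gluons on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quark and gluon parts of the Pauli-Lubanski vector defined by Ji, Xiong and Yuan contain a frame dependent term, which arises because quark and gluon momenta are not separately conserved. For nucleon expectation values on a flat surface, a covariant result is known to follow if angular momentum is referred to the centre of mass. I construct quark and gluon Pauli-Lubanski currents which are separately conserved between one-nucleon states, at every momentum transfer. Ji's decomposition into quark spin, quark orbital and gluon terms then holds exactly, for arbitrary wave packets, on every Cauchy surface, however curved, and on light fronts, light cones and hyperboloids. I show that the required correction to the Ji, Xiong, Yuan operator is unique among corrections linear in the constituent momentum. For a hadron of any spin the relation holds on all spacelike and null planes, and its scalar version holds on all the above surfaces. The vector version holds on all of them if and only if the force between quarks and gluons is independent of the polarization. For the deuteron this would require the second moment of the flavour-singlet tensor polarized quark density to vanish.
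\end{abstract}

\maketitle

\section{\label{sec1}The Ji and Ji-Xiong-Yuan relations}

Let $T_a^{\mu\nu}$, with $a=q,G$, be the quark and gluon parts of the symmetric (Belinfante) energy momentum tensor, where $q$ stands for the sum over all quarks and antiquarks. For a nucleon of mass $M$ their matrix elements are \cite{Ji}
\beqy \label{param}
\la p'|T_a^{\mu\nu}(0)|p\ra &=& \bar u(p')\Big[A_a\,\gamma^{(\mu}\bar P^{\nu)}+B_a\,\frac{\bar P^{(\mu}i\sigma^{\nu)\rho}\Delta_\rho}{2M} \nn\\
&&\qquad +\,C_a\,\frac{\Delta^\mu\Delta^\nu-g^{\mu\nu}\Delta^2}{M}+\bar C_a\,Mg^{\mu\nu}\Big]u(p).
\eeqy
Here $\bar P=(p'+p)/2$, $\Delta=p'-p$ and $a^{(\mu}b^{\nu)}=\half(a^\mu b^\nu+a^\nu b^\mu)$. The form factors depend on $\Delta^2$; from now on, if no argument is shown, they are taken at $\Delta^2=0$. Ji's relation \cite{Ji} states that in a \emph{longitudinally} polarized nucleon the constituents $a$ carry angular momentum $\half(A_a+B_a)$, and that this is given by generalized parton distributions:
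\beq \label{Ji} A_q+B_q=\sum_{flavours}\int_{-1}^{1}dx\,x\,[H(x,0,0)+E(x,0,0)]. \eeq

The \emph{transverse} case is harder. Using the wave packet analysis of Bakker, Leader and Trueman \cite{BLT}, Leader \cite{Leader1} found that the sharing of transverse angular momentum between quarks and gluons depends on the energy of the nucleon. To avoid this, Ji, Xiong and Yuan (JXY) \cite{JXY} split the Pauli-Lubanski vector
\beq \label{W} W^\mu=\tJ^{\mu\nu}P_\nu,\qquad \tJ^{\mu\nu}\equiv\half\epsilon^{\mu\nu\rho\sigma}J_{\rho\sigma},\qquad \epsilon_{0123}=1, \eeq
by replacing $J_{\rho\sigma}$ by its quark or gluon part, while keeping the total momentum $P_\nu$. For a nucleon with momentum $(E,0,0,p_z)$, polarized along $OX$, the outcome has the form
\beq \label{delta} \la W^{1}_{a,JXY}\ra=\frac M2\,\big[A_a+B_a+\delta\,\bar C_a\big]. \eeq
JXY omitted the last term. Leader \cite{Leader2} showed that it is present and depends on the energy. He, Hatta, Tanaka and Yoshida \cite{HTY}, and Harindranath, Kundu and Mukherjee \cite{HKM} obtained, respectively,
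\beq \label{three} \delta=\frac{E-M}{E},\qquad \delta=\frac{p_z}{E+M},\qquad \delta=1 . \eeq
These developments are reviewed in \cite{LL}.

\section{\label{sec2}The Lorc\'e and Ji-Yuan relations}

Lorc\'e \cite{Lorce1,Lorce2} traced the differences between the transverse sum rules to the choice of \emph{pivot}, the point $X$ about which the angular momentum
\beq \label{pivot} J_a^{\mu\nu}-(X^\mu P_a^\nu-X^\nu P_a^\mu) \eeq
is taken. The canonical centre leads to the relation of \cite{Leader1}. The covariant centre of mass \cite{Pryce} leads to the relation of Ji and Yuan \cite{JY}, in which the transverse angular momentum is $(E/M)\,\half(A_a+B_a)$ and $\bar C_a$ is absent. The role of the pivot has recently been worked out for spatial distributions as well \cite{LMSW}. This is the closest earlier work, and I take from it the idea of using the centre of mass.

These results concern a spin $1/2$ target, with charges defined on a \emph{plane} of constant time or light-front time. For higher spin, the parametrizations of $T_a^{\mu\nu}$ are known \cite{Cosyn,PS,CLLM}, as are the Ji relation for spin 1 \cite{Taneja,Cosyn} and the constraints on the total tensor for any spin \cite{CLL}.

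But the origin of the difficulty is that $\partial_\mu T_a^{\mu\nu}\neq0$, so that $P_a^\mu$ and $J_a^{\mu\nu}$ depend on the whole surface $\Sigma$ over which the densities are integrated. A change of frame only tilts $\Sigma$, and tests only $\bar C_a(0)$. Bending $\Sigma$ brings in the entire function $\bar C_a(\Delta^2)$. In a static picture the force described by this function is central \cite{PSon}, which suggests that it exerts no torque. That picture, however, ignores recoil, and it ignores the fact that the centre of mass commutes with neither the momentum nor the spin. To my knowledge it has not been established whether there is a quark spin fraction which, like an electric charge, is the same on every surface.

I shall define operators $\cW_a^\mu[\Sigma]$, which add up to $W^\mu$, and prove the following statements about their matrix elements between one-hadron states.

1) For any spin and any spacelike or null plane, $\cW_a^\mu[\Sigma]=\kappa_aW^\mu$, where the number $\kappa_a$ is the fraction of the angular momentum carried by $a$ in the rest frame (Section~\ref{planes}). For the nucleon this is the operator form of the known centre of mass result.

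2) For the nucleon, $\cW_a^\mu[\Sigma]$ is the flux of a \emph{conserved} current, and $\cW_a^\mu[\Sigma]=(A_a+B_a)W^\mu$ on curved surfaces too. The quark spin and orbital parts are separately independent of $\Sigma$ (Section~\ref{curved}). This is the main result.

3) If $\bar C_q\neq0$, no other surface independent prescription for adding a term linear in $P_a^\mu$ to the JXY operator gives a frame independent sum rule for the nucleon (Section~\ref{unique}).

4) For any spin, the contributions of $a$ to the Casimir operators $P^2$ and $W^2$ are independent of $\Sigma$. The vector $\cW_a^\mu[\Sigma]$ is independent of $\Sigma$ if and only if the Breit frame matrix of $\partial_\mu T_a^{\mu\nu}$ is a multiple of the unit matrix in spin space (Section~\ref{sec4}).

\section{\label{sec3}A surface independent Pauli-Lubanski relation}

The conventions and assumptions are as follows.

1) The hadron is stable, with mass $M>0$ and spin $j\geq\half$. I use canonical spin states, normalized by $\la p',m'|p,m\ra=2p^0(2\pi)^3\delta^3(\bm p'-\bm p)\delta_{m'm}$. Matrix elements are regarded as matrices in $m',m$, and $\bm S$ denotes the spin $j$ matrices. Operators without the label $a$ belong to the whole system.

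2) $T_a^{\mu\nu}$ is a hermitian symmetric tensor field, renormalized at a fixed scale and with its vacuum expectation value subtracted. It has the usual behaviour under parity and time reversal, which are taken to be symmetries. Its one-hadron matrix elements are smooth functions of $\bm p'$ and $\bm p$. The sum $\sum_aT_a^{\mu\nu}$ is conserved and its charges are $P^\mu$ and $J^{\mu\nu}$.

3) Every operator equation means equality of matrix elements between \emph{any two one-hadron wave packets} whose momentum space wave functions are smooth and of compact support. The packets need not be narrow. Since $P^\mu$ and $J^{\mu\nu}$ map such packets into packets of the same kind, products with these operators are defined by letting them act on the states. I write $X\circ Y=\half(XY+YX)$.

4) A \emph{surface} is a set $\Sigma=\{x^0=h(\bm x),\ \bm x\in\mathbb R^3\}$ with $|h(\bm x)-h(\bm y)|\leq|\bm x-\bm y|$. This covers all Cauchy surfaces, as well as light fronts, light cones and the hyperboloids of point form dynamics. The surface element is $d\Sigma_\lambda V^\lambda=d^3x\,(V^0-\bm V\cdot\bm\nabla h)$, and
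\beq \label{charges} P_a^\nu[\Sigma]=\int_\Sigma d\Sigma_\lambda\,T_a^{\lambda\nu},\qquad
J_a^{\rho\sigma}[\Sigma]=\int_\Sigma d\Sigma_\lambda\,(x^\rho T_a^{\lambda\sigma}-x^\sigma T_a^{\lambda\rho}). \eeq

\subsection{Expressions for the flux through a surface}

I need two elementary facts about fluxes.\footnote{Fluxes of conserved currents through this class of surfaces have been studied in the theory of relativistic localization \cite{CDM}. For the packets used here a short argument is enough.} Let $V^\lambda(x)=e^{iP\cdot x}V^\lambda(0)e^{-iP\cdot x}$ have smooth matrix elements. Between two packets it takes the form
\beq \int d^3p'\,d^3p\;\chi^\lambda(\bm p',\bm p)\,e^{i(p'-p)\cdot x}, \eeq
with $\chi^\lambda$ smooth and of compact support. On the support, $|\bm p|/p^0\leq v$ for some $v<1$. The region between $x^0=0$ and $\Sigma$ lies within $|x^0|\leq|h(0)|+|\bm x|$. There the gradient of the phase with respect to $\bm p$ has modulus at least $(1-v)|\bm x|-|h(0)|$, and its higher derivatives are $O(|\bm x|)$. Repeated integration by parts in $\bm p$ shows that the matrix element and its derivatives fall faster than any power of $|\bm x|$ in this region. In particular the integrals in Eq.~(\ref{charges}) converge absolutely.

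The spatial divergence of $\int_0^{h(\bm x)}dx^0\,\bm V$ therefore integrates to zero, which gives Gauss's theorem with no contribution from infinity:
\beq \label{Gauss} \int_\Sigma d\Sigma_\lambda V^\lambda-\int_{x^0=0}d^3x\,V^0=\int d^3x\int_0^{h(\bm x)}dx^0\;\partial_\lambda V^\lambda . \eeq
Hence \emph{the flux is independent of $\Sigma$ if and only if $\partial_\lambda V^\lambda=0$}. To see the necessity, take $h=\varepsilon f(\bm x)$ with $f$ any test function, and differentiate at $\varepsilon=0$.

Next let $\Sigma$ be a plane, $h=d+\bm n\cdot\bm x$ with $|\bm n|\leq1$, and put $n^\mu=(1,\bm n)$. The integral over $\bm x$ produces $(2\pi)^3\delta^3(\bm\Delta-\bm n\Delta^0)$. The map $\bm p\mapsto\bm p-\bm np^0$ is one-to-one, with Jacobian $n\cdot p/p^0>0$, so this equals $(2\pi)^3\delta^3(\bm\Delta)\,p^0/n\cdot p$. Thus the flux multiplies the wave function by a matrix:
\beq \label{plane} \int_{n\cdot x=d}d\Sigma_\lambda V^\lambda=\frac{n_\lambda\,\la p|V^\lambda(0)|p\ra}{2\,n\cdot p}. \eeq

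As a first application take $V^\lambda=T_a^{\lambda\nu}$. Parity and the Wigner-Eckart theorem, applied in the rest frame, give
\beq \label{forward} \la p|T_a^{\lambda\nu}(0)|p\ra=2\,[\,e_a\,p^\lambda p^\nu+\Pi_a^{\lambda\nu}(p)\,],\qquad p_\lambda\Pi_a^{\lambda\nu}=0, \eeq
where, at rest,
\beq \label{Pi} \Pi_a^{ik}=M^2(-\bar C_a\,\delta^{ik}+\theta_a\,Q^{ik}),\qquad Q^{ik}=S^i\circ S^k-\tfrac13j(j+1)\delta^{ik}. \eeq
This defines the constants $e_a$, $\bar C_a$ and, for $j\geq1$, $\theta_a$. For the nucleon $Q^{ik}=0$ and $e_a=A_a+\bar C_a$. On a plane, then,
\beq \label{Pa} P_a^\nu[\Sigma]=e_a\,p^\nu+\frac{n_\lambda\Pi_a^{\lambda\nu}(p)}{n\cdot p}. \eeq

\subsection{The quark and gluon Pauli-Lubanski currents}

Split the \emph{total} angular momentum into its orbital and spin parts with respect to the centre of mass:
\beq \label{L} \tJ^{\mu\nu}=\tL^{\mu\nu}+N^{\mu\nu},\qquad N^{\mu\nu}\equiv\frac{W^\mu P^\nu-W^\nu P^\mu}{M^2}. \eeq
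The spin part $N^{\mu\nu}$ commutes with the momentum. Since $\tJ^{\mu\nu}P_\nu=P_\nu\tJ^{\mu\nu}=W^\mu$ and $W\cdot P=0$, the antisymmetric tensor $\tL^{\mu\nu}$ satisfies
\beq \label{LP} \tL^{\mu\nu}P_\nu=P_\nu\tL^{\mu\nu}=0 . \eeq
I define
\beq \label{def} \cW_a^\mu[\Sigma]\equiv\tJ_a^{\mu\nu}[\Sigma]\circ P_\nu+\tL^{\mu\nu}\circ P_{a\nu}[\Sigma]. \eeq
The first term is the JXY operator. By Eq.~(\ref{LP}) the second term drops out of the sum over $a$, so that
\beq \label{sum} \cW_q^\mu[\Sigma]+\cW_G^\mu[\Sigma]=W^\mu . \eeq
If all quantities commuted, Eq.~(\ref{def}) would be the Pauli-Lubanski vector built from Eq.~(\ref{pivot}) with $X$ the centre of mass. They do not commute, and the ordering shown is part of the definition.

Now consider the current
\beq \label{K} \cK_a^{\lambda\mu}(x)\equiv e^{iP\cdot x}\,\big[\tL^{\mu}{}_{\nu}\circ T_a^{\lambda\nu}(0)\big]\,e^{-iP\cdot x}. \eeq
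The Poincar\'e algebra gives $e^{iP\cdot x}\tL^{\mu\nu}e^{-iP\cdot x}=\tL^{\mu\nu}-\epsilon^{\mu\nu\rho\sigma}x_\rho P_\sigma$, and so
\beq \label{K2} \cK_a^{\lambda\mu}(x)=\epsilon^{\mu}{}_{\nu\rho\sigma}\,x^\rho\,T_a^{\lambda\sigma}(x)\circ P^\nu+\tL^{\mu}{}_{\nu}\circ T_a^{\lambda\nu}(x). \eeq
Comparison with Eqs.~(\ref{charges}) and (\ref{def}) shows that
\beq \label{flux} \cW_a^\mu[\Sigma]=\int_\Sigma d\Sigma_\lambda\,\cK_a^{\lambda\mu}(x). \eeq
Note that Eq.~(\ref{K}) contains no explicit factor of $x$. Thus Eq.~(\ref{plane}) applies to it, and the derivatives of delta functions which usually complicate angular momentum sum rules do not occur.

The divergence of the current follows from Eq.~(\ref{K2}). The derivative of $x^\rho$ does not contribute because $T_a^{\lambda\sigma}$ is symmetric, so at $x=0$
\beq \label{tau} \tau^\mu\equiv\partial_\lambda\cK_a^{\lambda\mu}(0)=\tL^{\mu\nu}\circ F_\nu,\qquad F^\nu\equiv\partial_\lambda T_a^{\lambda\nu}(0)=i[P_\lambda,T_a^{\lambda\nu}(0)]. \eeq
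Here $F^\nu$ is the density of the force acting on the constituents $a$, and $\tau^\mu/M$ plays the role of a torque density.

\subsection{\label{planes}The relation on planes, for any spin}

By Eq.~(\ref{plane}) we only need $k^{\lambda\mu}(p)=\la p|\cK_a^{\lambda\mu}(0)|p\ra$, and by covariance we only need it at rest. For any operator $V_\nu$, Eq.~(\ref{LP}) implies
\beq \label{ident} P_\mu\circ(\tL^{\mu\nu}\circ V_\nu)=\tfrac14\big(P_\mu V_\nu\tL^{\mu\nu}+\tL^{\mu\nu}V_\nu P_\mu\big)=-\tfrac14\big[P_\mu,[\tL^{\mu\nu},V_\nu]\big]. \eeq
Take $V^\nu=T_a^{\lambda\nu}(0)$. The matrix element of the right hand side is $\Delta_\mu$ times a smooth function, so $p_\mu k^{\lambda\mu}=0$. At rest this says that $k^{\lambda0}=0$. The operators $\cK_a^{li}(0)$ with two spatial indices are odd under parity, so $k^{li}=0$ as well.

There remains $k^{0i}$. We have $\tJ^{i0}=J^i$ and $\tJ^{ik}=\epsilon_{ikl}J^{0l}$. On a state at rest $N^{i0}$ acts as $J^i$ and $N^{ik}$ vanishes, whence
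\beq \tL^{i0}|\bm 0\ra=0,\qquad \tL^{ik}|\bm 0\ra=\epsilon_{ikl}J^{0l}|\bm 0\ra=iM\epsilon_{ikl}\,\frac{\partial}{\partial p^l}|\bm p\ra\Big|_{\bm p=0}. \eeq
The last step uses the fact that canonical states are obtained from rest by pure boosts. It follows that
\beq \label{kappa} k^{0i}=-iM\epsilon_{ilk}\,\frac{\partial}{\partial\Delta^l}\la\bm\Delta/2|T_a^{0k}(0)|-\bm\Delta/2\ra\Big|_{\bm\Delta=0}\equiv2M^2\kappa_a\,S^i , \eeq
where the proportionality to $S^i$ is the Wigner-Eckart theorem. The middle expression is $2M^2$ times the standard formula for the angular momentum of $a$ in a hadron at rest \cite{Ji,BLT}, so $\kappa_a$ is the usual rest frame fraction. For the nucleon, Eq.~(\ref{param}) gives $iM(A_a+B_a)(\bm S\times\bm\Delta)^k$ for the matrix element to first order in $\bm\Delta$, and therefore $\kappa_a=A_a+B_a$.

In covariant form we have found $k^{\lambda\mu}(p)=2\kappa_a\,p^\lambda W^\mu(p)$. The factor $n\cdot p$ cancels in Eq.~(\ref{plane}), leaving
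\beq \label{res1} \cW_a^\mu[\Sigma]=\kappa_a\,W^\mu\qquad\textrm{for any spin and any spacelike or null plane.} \eeq
Neither $\bar C_a$ nor $\theta_a$ appears, and there are no higher spin multipoles.

\subsection{\label{curved}The relation on curved surfaces, for the nucleon}

To leave the planes we need $\la p'|\tau^\mu|p\ra$ at \emph{finite} $\Delta$. Since $\tau^\mu$ is a Lorentz vector, it is enough to work in the Breit frame,
\beq p'=M(c,0,0,s),\qquad p=M(c,0,0,-s),\qquad c^2-s^2=1 . \eeq
I write $\hat O=\la p'|O|p\ra$ for matrix elements in this frame. On the two states $W^\mu$ acts as
\beq \label{WB} W^\mu(p')=M(sS_z,S_x,S_y,cS_z),\qquad W^\mu(p)=M(-sS_z,S_x,S_y,cS_z). \eeq
Using $p\cdot p'=M^2(1+2s^2)$ and $W(p')\cdot p=-W(p)\cdot p'=2scM^2S_z$ in Eq.~(\ref{L}), one finds, with $S_\perp^\mu=(0,S_x,S_y,0)$,
\beq \label{Np} N^{\mu\nu}(p')\,p_\nu=W^\mu(p)+2Ms^2S_\perp^\mu,\qquad N^{\mu\nu}(p)\,p'_\nu=W^\mu(p')+2Ms^2S_\perp^\mu . \eeq

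Suppose, keeping the spin arbitrary for the moment, that the force is a gradient: $F_\nu=i[P_\nu,\phi]$, where $\phi$ is a Lorentz scalar at the origin and so commutes with $\tJ^{\mu\nu}$. Then Eqs.~(\ref{LP}) and (\ref{L}) give
\beqy -2i\,\tau^\mu&=&P_\nu\,\phi\,\tL^{\mu\nu}-\tL^{\mu\nu}\phi\,P_\nu\nn\\
&=&W^\mu\phi-\phi\,W^\mu-P_\nu\,\phi\,N^{\mu\nu}+N^{\mu\nu}\phi\,P_\nu . \eeqy
All derivatives with respect to momentum have disappeared. Inserting Eq.~(\ref{Np}),
\beq -2i\,\hat\tau^\mu=\big[\,W^\mu(p')+W^\mu(p)+2Ms^2S_\perp^\mu\,,\,\hat\phi\,\big]. \eeq
Rotational invariance about $OZ$ implies $[S_z,\hat\phi]=0$, so by Eq.~(\ref{WB})
\beq \label{taugrad} \hat\tau^0=0,\qquad \hat{\bm\tau}=iMc^2\,[\bm S,\hat\phi]. \eeq

For the nucleon, only the last term of Eq.~(\ref{param}) survives contraction with $\Delta_\mu$. The force is therefore a gradient, with
\beq \hat\phi=M\bar C_a(\Delta^2)\,\bar u(p')u(p)=2M^2c\,\bar C_a(\Delta^2)\,\bm 1 . \eeq
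This commutes with $\bm S$. Thus, whatever the function $\bar C_a(\Delta^2)$ may be,
\beq \label{cons} \partial_\lambda\cK_a^{\lambda\mu}(x)=0 \eeq
between one-nucleon states, \emph{separately for quarks and gluons}. Together with Eqs.~(\ref{Gauss}) and (\ref{res1}) this proves the main result:
\beq \label{main} \boxed{\;\cW_a^\mu[\Sigma]=(A_a+B_a)\,W^\mu\qquad\textrm{for every surface }\Sigma .\;} \eeq
It holds for all four components and for any polarization, momentum, position and shape of the wave packets. The coefficient is the measurable moment in Eq.~(\ref{Ji}). The same proof applies to each quark flavour.

The quark term can be split further. Let $j_5^\mu$ be the flavour-singlet axial current, $M_{spin}^{\lambda\rho\sigma}=\half\epsilon^{\lambda\rho\sigma\beta}j_{5\beta}$ the quark spin density, and $T_{kin}^{\lambda\sigma}$ the gauge invariant, non-symmetric quark energy momentum tensor. The equations of motion give $T_q^{\lambda\sigma}=T_{kin}^{\lambda\sigma}+\half\partial_\alpha M_{spin}^{\alpha\lambda\sigma}$ \cite{LL}, and hence
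\beqy x^\rho T_q^{\lambda\sigma}-x^\sigma T_q^{\lambda\rho}&=&x^\rho T_{kin}^{\lambda\sigma}-x^\sigma T_{kin}^{\lambda\rho}+M_{spin}^{\lambda\rho\sigma}\nn\\
&&+\,\half\partial_\alpha\big(x^\rho M_{spin}^{\alpha\lambda\sigma}-x^\sigma M_{spin}^{\alpha\lambda\rho}\big). \eeqy
In both relations the last term is the divergence of a tensor antisymmetric in $\alpha,\lambda$. Such a term is conserved and has zero flux at $x^0=0$, so it has zero flux through every $\Sigma$. Consequently $\cW_q^\mu=\cW_{orb}^\mu+\cW_{spin}^\mu$. Here $\cW_{orb}^\mu$ is given by Eqs.~(\ref{charges}) and (\ref{def}) with $T_{kin}$ in place of $T_a$, and $\cW_{spin}^\mu$ is the flux of
\beq \label{Kspin} \half\epsilon^{\mu}{}_{\nu\rho\sigma}\,P^\nu\circ M_{spin}^{\lambda\rho\sigma}=\half\big(P^\lambda\circ j_5^\mu-g^{\lambda\mu}\,P_\nu\circ j_5^\nu\big). \eeq
Now
\beq \la p'|j_5^\mu(0)|p\ra=\bar u(p')\Big[G_A(\Delta^2)\gamma^\mu+G_P(\Delta^2)\frac{\Delta^\mu}{2M}\Big]\gamma_5\,u(p), \eeq
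which vanishes on contraction with $\bar P_\mu$, by the Dirac equation and $\bar P\cdot\Delta=0$. So the second term in Eq.~(\ref{Kspin}) is zero. The first is conserved, again because $\bar P\cdot\Delta=0$; note that $\partial_\mu j_5^\mu$, and with it the axial anomaly, does not enter. Its forward matrix element is $2a_0\,p^\lambda W^\mu(p)$, where $a_0=G_A(0)$ is the singlet axial charge, equal to $\Delta\Sigma$ in the $\overline{\rm MS}$ scheme. Therefore, on every surface,
\beq \label{threeterms} \cW_{spin}^\mu=a_0\,W^\mu,\qquad \cW_{orb}^\mu=(A_q+B_q-a_0)\,W^\mu,\qquad \cW_G^\mu=(A_G+B_G)\,W^\mu . \eeq

\subsection{\label{unique}Uniqueness of the correction}

A change of pivot adds a term linear in $P_a^\nu$ to the JXY operator. Consider, then, the general expression
\beq \label{class} \tJ_a^{\mu\nu}[\Sigma]\circ P_\nu+Z^{\mu\nu}\circ P_{a\nu}[\Sigma], \eeq
where the $Z^{\mu\nu}$ are operators on the one-hadron states which do not depend on $a$ or $\Sigma$. I do not assume that they are covariant or antisymmetric, and their matrix elements may be arbitrary distributions in $\bm p',\bm p$. Require only that the quark and gluon terms add up to $W^\mu$, and that the quark term be the same on all spacelike planes. I shall show that, for a nucleon with $\bar C_q\neq0$, this forces $Z^{\mu\nu}=\tL^{\mu\nu}$. (A non-zero $\bar C_q$ is what is found in the $\overline{\rm MS}$ scheme \cite{Tanaka}.)

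Fix $\mu$ and put $D^\nu=\la p'|Z^{\mu\nu}-\tL^{\mu\nu}|p\ra$. The first requirement says that
\beq \label{D1} \bar P_\nu D^\nu=0 . \eeq
Define $U^\lambda=D_\nu\,\Pi_q^{\lambda\nu}(p)$ and $U'^\lambda=\Pi_q^{\lambda\nu}(p')\,D_\nu$, so that $p\cdot U=p'\cdot U'=0$. By Eqs.~(\ref{Pa}), (\ref{res1}) and (\ref{D1}), the second requirement says that $n\cdot U/n\cdot p+n\cdot U'/n\cdot p'$ equals a matrix $Y$ which is independent of $n$. Thus
\beq \label{D2} (n\cdot U)(n\cdot p')+(n\cdot U')(n\cdot p)=Y\,(n\cdot p)(n\cdot p'). \eeq
Being homogeneous and polynomial in $n$, this extends from timelike $n$ to all $n$.

Equations (\ref{D1}) and (\ref{D2}) form a finite homogeneous linear system for $(D^\nu,Y)$, with coefficients smooth in $\bm p',\bm p$. It suffices to show that it has only the zero solution at each point. Its matrix $\mathsf A$ then has the smooth left inverse $(\mathsf A^\dagger\mathsf A)^{-1}\mathsf A^\dagger$, so that distributional solutions vanish too.

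If $p'\neq p$, take $n\cdot p=0$ and $n\cdot p'\neq0$ in Eq.~(\ref{D2}). This gives $n\cdot U=0$ for a set of $n$ which spans the space orthogonal to $p$. Since also $p\cdot U=0$, we have $U=0$. If $p'=p$, the choice $n=p$ gives $Y=0$, and then $U+U'=0$. For the nucleon, $U$ is $M^2\bar C_q$ times the part of $D$ orthogonal to $p$, and $U'=U$ when $p'=p$. In both cases, therefore, $D^\nu$ is proportional to $p^\nu$. Since $\bar P\cdot p>0$, Eq.~(\ref{D1}) gives $D^\nu=0$, and hence $Y=0$. This completes the proof.

For $j\geq1$ the last step needs the two linear maps $D^i\mapsto D^k\Pi_q^{ki}$ and $D^i\mapsto D^k\circ\Pi_q^{ki}$ to be invertible, with $\Pi_q^{ki}$ given by Eq.~(\ref{Pi}). If $\bar C_q\neq0$, their determinants are, up to a non-zero factor, polynomials in $\theta_q/\bar C_q$ which equal 1 at the origin. So uniqueness holds for any spin, except possibly at finitely many values of this ratio.

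\subsection{Comparison with the earlier results}

As a check, let us recover Eq.~(\ref{three}). For a nucleon and a plane, Eq.~(\ref{Pa}) reads $P_a^\nu=A_aP^\nu+M^2\bar C_a\,n^\nu/n\cdot P$. Equations (\ref{def}) and (\ref{main}) then give the JXY operator in closed form:
\beq \label{JXYop} W^\mu_{a,JXY}=(A_a+B_a+\bar C_a)\,W^\mu-\bar C_a\,\big(P^\mu\,n\cdot W+M^2\tJ^{\mu\nu}n_\nu\big)\circ\frac1{n\cdot P}. \eeq
For a narrow packet with the momentum and polarization of Eq.~(\ref{delta}), it follows that
\beq \delta=1-2M\,\Big\la\,\tJ^{1\nu}n_\nu\circ\frac1{n\cdot P}\,\Big\ra . \eeq
If the wave function is a real function times a fixed spinor, the terms in $J^{\mu\nu}$ containing momentum derivatives do not contribute. With canonical spin states the remaining terms are $\bm S$ for the rotations and $-(\bm p\times\bm S)^i/(p^0+M)$ for $J^{0i}$. There are three cases.

1) In the instant form, $n\cdot P=E$ and $\tJ^{1\nu}n_\nu=J^{23}\to\half$. Then $\delta=(E-M)/E$, as in \cite{Leader2}.

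2) On the light front, $n\cdot P=E+p_z$ and $\tJ^{1\nu}n_\nu=J^{23}-J^{02}\to\half[1+p_z/(E+M)]$. Then $\delta=p_z/(E+M)$, as in \cite{HTY}.

3) If light-front helicity states are used instead, $J^{23}-J^{02}$, which is a transverse light-front boost, has no spin term. Then $\delta=1$, as in \cite{HKM}.

Moreover, moving the packet a distance $b$ along $OY$ changes the instant form value of $\delta$ by $-2Mbp_z/E$, so $\delta$ can be given any value. This agrees with the role of the reference point stressed in \cite{Lorce1,Lorce2}. In all these cases $\la\cW_a^1\ra=\half M(A_a+B_a)$.

\section{\label{sec4}The relations for hadrons of higher spin}

For $j\geq1$ the force between quarks and gluons can depend on the polarization and need not be central \cite{KK}. To see what survives on curved surfaces I use the antiunitary product $\Theta$ of parity and time reversal. It leaves $P^\mu$ and $T_a^{\mu\nu}(0)$ unchanged, and reverses $J^{\mu\nu}$, $W^\mu$, $\tL^{\mu\nu}$ and $F^\nu$.

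Let $R$ be the rotation through $\pi$ about $OY$. The antiunitary operator $\Theta R$ commutes with $J_z$ and $J_x\pm iJ_y$, and turns a boost along $OZ$ into its inverse. It therefore interchanges the Breit frame states $|p,m\ra$ and $|p',m\ra$, up to one common phase. If $O$ is hermitian and $\Theta R\,O\,(\Theta R)^{-1}=\pm O$, then $\hat O_{m'm}^*=\pm\la p,m'|O|p',m\ra=\pm\hat O_{mm'}^*$, that is,
\beq \label{transp} \hat O^{\,T}=\pm\hat O . \eeq
The Breit frame matrix of a scalar is diagonal. Hence \emph{a hermitian scalar which is odd under $\Theta$ has vanishing one-hadron matrix elements}. This is the familiar reason why a vector current has no non-conserved form factors \cite{CLLM}.

\subsection{The Casimir relations}

The currents $P_\nu\circ T_a^{\lambda\nu}(x)$ and $W_\mu\circ\cK_a^{\lambda\mu}(x)$ have the form required for Eq.~(\ref{Gauss}), since $P_\nu$ and $W_\mu$ commute with translations. Their divergences at the origin are $P_\nu\circ F^\nu$ and $W_\mu\circ(\tL^{\mu\nu}\circ F_\nu)$. Both are hermitian scalars, odd under $\Theta$, and so both vanish. The fluxes may therefore be evaluated on a plane, using Eqs.~(\ref{Pa}) and (\ref{res1}). Thus, \emph{for any spin and every surface},
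\beq \label{Casimir} P_\mu\circ P_a^\mu[\Sigma]=e_a\,M^2,\qquad W_\mu\circ\cW_a^\mu[\Sigma]=-\kappa_a\,M^2j(j+1). \eeq
For the nucleon, $e_a=A_a+\bar C_a$ is the fraction of the rest energy in the mass decomposition of \cite{Lorce3}. We see that both $e_a$ and $\kappa_a$ can be defined, for any hadron, without reference to a frame, a surface or a wave packet.

\subsection{The condition for the vector relation}

I shall now prove that $\cW_a^\mu[\Sigma]=\kappa_aW^\mu$ holds on every surface \emph{if and only if}
\beq \label{crit} \hat F^\nu=i\Delta^\nu f(\Delta^2)\,\bm 1\qquad\textrm{for all }\Delta\neq0 \eeq
for some function $f$. By Eq.~(\ref{Gauss}), what has to be shown is that Eq.~(\ref{crit}) is equivalent to $\tau^\mu=0$. The generators act on matrix elements as differential operators, so Eq.~(\ref{taugrad}) may be used on the open set $p'\neq p$ even if $\phi$ is defined only there. Sufficiency is then immediate, the points $p'=p$ following by continuity.

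For the necessity, suppose that $\tau^\mu=0$ and take $s\neq0$. We already know that $\hat F^0=0$, since $P_\nu\circ F^\nu=0$. Put $V_\nu=F_\nu$ in Eq.~(\ref{ident}). Because $F_\nu$ is a vector at the origin, $[\tJ^{\mu\nu},F_\nu]$ is proportional to $\epsilon^{\mu\nu\rho\sigma}g_{\nu\rho}F_\sigma=0$. Hence
\beq Mc\,\hat\tau^0=\tfrac14\Delta_\mu\big[N^{\mu\nu}(p')\,\hat F_\nu-\hat F_\nu\,N^{\mu\nu}(p)\big]. \eeq
From Eqs.~(\ref{L}) and (\ref{WB}),
\beqy \Delta_\mu N^{\mu\nu}(p')&=&2Ms\,(-S_z,\,sS_x,\,sS_y,\,0),\nn\\
\Delta_\mu N^{\mu\nu}(p)&=&2Ms\,(-S_z,\,-sS_x,\,-sS_y,\,0), \eeqy
and therefore
\beq \label{tau0} \hat\tau^0=-\frac{s^2}{c}\,\big(S_x\circ\hat F^x+S_y\circ\hat F^y\big). \eeq

Write $S_\pm=S_x\pm iS_y$ and $\hat F_\pm=\hat F^x\pm i\hat F^y$. Rotational invariance about $OZ$ implies that $\hat F_\pm$ changes $m$ by $\pm1$. By Eq.~(\ref{transp}), $\hat F^x$ is symmetric and $\hat F^y$ is antisymmetric, so $\hat F_-=\hat F_+^T$. The diagonal elements of the bracket in Eq.~(\ref{tau0}) are then
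\beq \big(S_x\circ\hat F^x+S_y\circ\hat F^y\big)_{mm}=\half(u_m+u_{m-1}),\qquad u_m\equiv(S_+)_{m+1,m}\,(\hat F_+)_{m+1,m}, \eeq
with $u_{-j-1}=u_j=0$. These elements vanish by assumption. Starting from $m=-j$, we find successively that every $u_m$ is zero. Since $(S_+)_{m+1,m}\neq0$ for $-j\leq m<j$, it follows that $\hat F^x=\hat F^y=0$.

Thus $\la p'|F^\nu|p\ra$ is parallel to $\Delta^\nu$, and the force is the gradient of the scalar with matrix elements $-i\Delta_\nu\la p'|F^\nu|p\ra/\Delta^2$. Equation (\ref{taugrad}) now gives $[\bm S,\hat\phi]=0$. By Schur's lemma $\hat\phi$ is a multiple of the unit matrix, which is Eq.~(\ref{crit}).

This condition can be tested in inclusive scattering. For small $s$, Eqs.~(\ref{forward}) and (\ref{Pi}) give
\beq \hat F^x=-2iMs\,\hat T_a^{zx}=-4iM^3s\,\theta_a\,Q^{zx}+O(s^2). \eeq
Since $Q^{zx}\neq0$ for $j\geq1$, Eq.~(\ref{crit}) requires $\theta_a=0$. But the $++$ component of Eq.~(\ref{forward}) shows that the momentum fraction carried by $a$ in a hadron of helicity $m$ is
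\beq \la x\ra_{a,m}=e_a-\bar C_a+\theta_a\big[m^2-\tfrac13j(j+1)\big]. \eeq
Hence \emph{if the quark momentum fraction depends on the helicity of the hadron, $\cW_q^\mu[\Sigma]$ depends on the surface}, even though it is the same on all planes. Under the conditions of Section~\ref{unique}, no other choice of $Z^{\mu\nu}$ in Eq.~(\ref{class}) can remove this dependence. For the deuteron
\beq \theta_q=-\sum_{flavours}\int_0^1dx\,x\,[\delta_Tq(x)+\delta_T\bar q(x)],\qquad \delta_Tq=q^{0}-\half(q^{+1}+q^{-1}), \eeq
where $q^m$ is the quark density for helicity $m$. The $\delta_Tq$ are the tensor polarized densities which enter the structure function $b_1$. The link between their second moment and the non-conserved part of $T_q^{\mu\nu}$ is known \cite{Taneja,Cosyn}; what is new is that this moment obstructs a surface independent spin sum rule.

\section{Summary}

The $\bar C$ term in the JXY relation is cancelled by adding $\tL^{\mu\nu}\circ P_{a\nu}$ to the JXY operator. For a nucleon with $\bar C_q\neq0$ this is the only correction of the form (\ref{class}) which yields a frame independent sum rule. The corrected operator is the flux of a current which is conserved between one-nucleon states. As a result the quark spin, quark orbital and gluon fractions in Ji's decomposition are exactly the same for all wave packets, all polarizations and all the surfaces considered, including those of instant, front and point form dynamics. For a hadron of any spin the relation holds on planes, and the Casimir relations (\ref{Casimir}) hold on all surfaces. For $j\geq1$ the vector relation extends to all surfaces precisely when Eq.~(\ref{crit}) is satisfied.

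These are statements about one-hadron matrix elements. I do not claim that the quark and gluon currents are conserved on the full Hilbert space, and the fractions keep their usual dependence on the renormalization scale. The canonical decompositions, which involve a choice of gauge, have not been treated here.

\end{document}
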